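# The pinched-up periodic KPZ fixed point at every period

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the fluctuations before time 1 of the $p$-periodic KPZ fixed point conditioned on a large height $\ell$ at time 1, with no restriction on $p$. This removes both technical hypotheses in the theorems of Baik and Liu and gives two new regimes, $p\asymp1/\ell$ and $p\ll1/\ell$. We prove convergence of joint densities and allow off-centre conditioning points. For small $p$ the result holds at every level from the typical height upwards. In particular, it proves the conjectured Brownian motion limit as $p\to0$.

## 1. Introduction

Let $\mathcal H_p(\gamma,t)=p^{1/2}\mathcal H_1(\gamma/p,t/p^{3/2})$ be the $p$-periodic KPZ fixed point with periodic narrow wedge initial condition, normalized as in [BL24]. Let $\mathbb B_1,\mathbb B_2$ be independent standard Brownian bridges.

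### 1.1 Previous results

Extending a theorem of Liu and Wang on the line [LW], Baik and Liu [BL24] conditioned on $\mathcal H_p(0,1)=\ell\to\infty$. They proved that $\ell^{-1/4}(\mathcal H_p(x\ell^{-1/4},t)-t\ell)$, $0<t<1$, converges in finite-dimensional distributions (f.d.d.) to:

1. $\mathbb B_2(t)-|\mathbb B_1(t)-x|$, if $p\gg\ell^{-1/4}$ and $\log p\ll\ell^{3/2}$;
2. $\mathbb B_2(t)-\operatorname{dist}(\mathbb B^{(r)}(t),x)$, if $p=r\ell^{-1/4}$, where $\mathbb B^{(r)}$ is an independent Brownian bridge on $\mathbb R/r\mathbb Z$;
3. $\mathbb B_2(t)$, if $\ell^{-1}\log\ell\ll p\ll\ell^{-1/4}$.

They also found the one-point density asymptotics in these ranges. They left open whether the bound on $\log p$ can be removed, what happens at smaller periods, and what happens under conditioning at $\gamma\ne0$. I know of no later improvement.

Without conditioning, $\sqrt2\,\pi^{-1/4}p^{1/4}(\mathcal H_p(\gamma,t)+t/p)$ is conjectured to converge to Brownian motion as $p\to0$; see [BL24, §1.2], and [BLL, §1.2] for general initial data. The one-point case was proved in [BLS] and [BLL]. The opposite limit $p\to\infty$ was settled in [ACS].

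### 1.2 New results

Put $v=p\ell$ and $T=p^{-3/2}$. For $\ell>0$ also put $r=p\ell^{1/4}$ and $N=\ell^{3/2}$, so that $N=Tv^{3/2}$ and $v=r\sqrt N$. Fix $0=t_0<t_1<\dots<t_m=1$. Write $\Delta a_i=a_i-a_{i-1}$, with $a_0=0$, and let $\phi_t$ be the centred Gaussian density of variance $t$.

Let $L_\alpha=\mathrm{Li}_\alpha/\sqrt{2\pi}$. The Derrida–Lebowitz function [DL, DA] has two branches:
$$
(\lambda,\Lambda)=\begin{cases}\big(L_{3/2}(z),\,-L_{5/2}(z)\big),&0\le z\le1,\\ \big(L_{3/2}(z)+2s,\,-L_{5/2}(z)+\tfrac23s^3\big),&z=e^{-s^2/2},\ s\ge0.\end{cases}\tag{1}
$$
By Lemma 6, they define an analytic function $\Lambda(\lambda)$ on $[0,\infty)$, with $\Lambda''>0$ and $\Lambda'$ ranging over $[-1,\infty)$. For $v\ge-1$ define
$$\Lambda'(\lambda_v)=v,\qquad I(v)=v\lambda_v-\Lambda(\lambda_v),\qquad \sigma(v)^2=\Lambda''(\lambda_v).$$

**Theorem 1 (short rings).** Suppose $p\to0$, $\ell\ge-1/p$ and $p^4\ell\to0$. The joint density $q$ of
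$$\frac{\mathcal H_p(\gamma_i,t_i)-t_i\ell}{p^{-1/4}\sigma(v)},\qquad1\le i\le m,$$
satisfies, uniformly in the $\gamma_i$ and locally uniformly in $h\in\mathbb R^m$,
$$q(h)=(1+o(1))\,\mathsf a(v)\,e^{-TI(v)-\lambda_v\sigma(v)\sqrt T\,h_m}\prod_{i=1}^m\phi_{\Delta t_i}(\Delta h_i).$$
Here $\mathsf a$ is the positive continuous function (20), with $\mathsf a(-1)=1$ and $\mathsf a(v)\sim1/(4v)$ as $v\to\infty$.

**Theorem 2 (long rings).** Suppose $\ell\to\infty$, $\liminf r>0$, $|\gamma|\le p/2$ and $\gamma^2=o(\ell)$. Put
$$\varpi_k=\exp\Big[-\tfrac43\big(\ell+\tfrac14(\gamma+kp)^2\big)^{3/2}\Big],\qquad\Pi=\sum_{k\in\mathbb Z}\varpi_k .$$
The density of $\mathcal H_p(\gamma,1)$ at $\ell$ is $(1+o(1))\Pi/(8\pi\ell)$.

Let $K$ be independent of the bridges, with $\mathbb P(K=k)=\varpi_k/\Pi$. Given $\mathcal H_p(\gamma,1)=\ell$, the density of $\big(\ell^{-1/4}(\mathcal H_p(\gamma_i,t_i)-t_i\ell)\big)_{i<m}$ differs by $o(1)$ from the density of
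$$\Big(\mathbb B_2(t_i)-\operatorname{dist}\big(\mathbb B_1(t_i)+\ell^{1/4}[t_i(\gamma+Kp)-\gamma_i],\ r\mathbb Z\big)\Big)_{i<m}.$$
This holds locally uniformly on $\mathbb R^{m-1}$ and uniformly in the $\gamma_i$.

As in [BL24], conditioning on a value means conditioning on a shrinking interval. The joint densities are continuous, so conditional densities are their ratios. Every sequence with $\ell\to\infty$ and $\gamma^2=o(\ell)$ has a subsequence covered by one of the two theorems.

**Corollary 3.** Let $\ell\to\infty$.

(a) Given $\mathcal H_p(0,1)=\ell$, the field $\mathcal H_p(x\ell^{-1/4},t)-t\ell$, divided by the indicated scale, has the following f.d.d. limits. At distinct times the convergence is in total variation.

| Period | Scale | Limit |
|---|---|---|
| $p\ell^{1/4}\to\infty$ | $\ell^{1/4}$ | $\mathbb B_2(t)-\lvert\mathbb B_1(t)-x\rvert$ |
| $p\ell^{1/4}\to r\in(0,\infty)$ | $\ell^{1/4}$ | $\mathbb B_2(t)-\operatorname{dist}(\mathbb B^{(r)}(t),x)$ |
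| $\ell^{-1}\ll p\ll\ell^{-1/4}$ | $\ell^{1/4}$ | $\mathbb B_2(t)$ |
| $p\ell\to v\in(0,\infty)$ | $\ell^{1/4}$ | $\sigma(v)v^{-1/4}\,\mathbb B_2(t)$ |
| $p\ell\to0$ | $p^{-1/4}$ | $(\zeta(3/2)/\sqrt{2\pi})^{1/2}\,\mathbb B_2(t)$ |

(b) Suppose $\gamma^2=o(\ell)$ and $p(p-2|\gamma|)\sqrt\ell\to\infty$. Given $\mathcal H_p(\gamma,1)=\ell$, the first row holds for $\mathcal H_p(t\gamma+x\ell^{-1/4},t)-t\ell$. If instead $p$ and $a\ge0$ are fixed and $\gamma=p/2-a/(p\sqrt\ell)$, then $K$ equals $0$ or $-1$ with limiting probabilities $1/(1+e^{-a})$ and $1/(1+e^a)$. The ridge then goes round the ring in a random direction.

(c) For $\ell^{-1}\ll p\ll\ell^{-1/4}$, the one-point density is asymptotic to the expression $e^{-\frac43\ell^{3/2}}/(4\sqrt{2\pi}\,\ell^{5/4}p)$ of [BL24] if and only if $p\ell-3\log\ell+\log\log\ell\to+\infty$.

**Corollary 4 (small-period conjecture).** As $p\to0$, the field $\sqrt2\,\pi^{-1/4}p^{1/4}(\mathcal H_p(\gamma,t)+t/p)$ converges in f.d.d. to a standard Brownian motion in $t$ that does not depend on $\gamma$. The same holds for $p$-periodic upper semicontinuous initial data $\mathfrak h_p$ with $p^{1/4}\max\mathfrak h_p\to0$.

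We do not treat tightness, times after the conditioning, or $\gamma^2\gtrsim\ell$ on long rings.

The proofs start from the exact formula of Baik and Liu. Continuation to another sheet, used in Section 6, is central to Prolhac's work [P] and was used for the one-point Gaussian limit in [BLS]. Physics derivations of one-point large deviations are in [DL, DA, MP].

## 2. The density formula and an operator bound

For a complex variable $w$, with any decoration, write
$$\mu=w^2/2,\qquad z=e^{-\mu},\qquad w[t]=\sqrt{w^2+2t}.$$
Let $\mathbb D$ be the unit disc, $\mathbb S=\{|\arg w|<\pi/4\}$, $L=L_{1/2}$ and $\psi(x)=(1-e^{-x})/x$. For $z,z'\in\mathbb D$ and $w\in\mathbb S$ put
$$B(z,z')=\int_0^\infty L(ze^{-t})L(z'e^{-t})\,dt,\qquad\eta(w,z')=-\int_0^\infty\frac{L(z'e^{-t})}{w[t]}\,dt.$$
Since $|w[t]|^2\ge2t$, we have $|\eta(w,z')|\le-\frac12\log(1-|z'|)$.

Let $\mathsf R_z=\{w\in\mathbb S:e^{-w^2/2}=z\}$. A *state* of size $n_i$ at level $i$ is a pair $W_i,\hat W_i\in\mathsf R_{z_i}^{n_i}$, each with distinct entries. Let $S_i$ be the list of its $2n_i$ roots, and put
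$$\lambda_i=L_{3/2}(z_i)+\sum_{S_i}w,\qquad\Lambda_i=-L_{5/2}(z_i)+\sum_{S_i}\frac{w^3}3,\qquad P_i=\sum_{W_i}\mu-\sum_{\hat W_i}\hat\mu\in2\pi\mathrm i\mathbb Z.$$
Levels $0$ and $m+1$ are empty, with $z_0=z_{m+1}=\lambda_{m+1}=0$.

Set $\tau_i=t_iT$. The joint density of $(\mathcal H_1(\gamma_i/p,\tau_i))_{i\le m}$ is
$$f(\beta)=\sum_{n_1,\dots,n_m\ge1}\frac1{(\mathbf n!)^2}\oint\sum_{\rm states}\mathcal T\,\mathcal E\,R\prod_{i=1}^m(\lambda_{i+1}-\lambda_i)\,e^{\Delta\tau_i\Lambda_i-\Delta\beta_i\lambda_i+\Delta\gamma_iP_i/p}\frac{dz_i}{2\pi\mathrm iz_i}.\tag{2}$$
The contours are circles with $0<|z_1|<\dots<|z_m|<1$. With $\mathsf K(X;Y)=\det[1/(x_j+y_k)]$, the factors are
$$\mathcal T=\prod_{i<m}\Big(1-\frac{z_i}{z_{i+1}}\Big)^{n_{i+1}}\Big(1-\frac{z_{i+1}}{z_i}\Big)^{n_i-1},\qquad R=\prod_{i=1}^m\prod_{S_i}\frac1w\ \prod_{i=0}^m\mathsf K(W_i,-\hat W_{i+1};\hat W_i,-W_{i+1}),$$
$$\mathcal E=\prod_{i=1}^m\exp\Big[B(z_i,z_i)-B(z_i,z_{i+1})+\sum_{S_i}\big(2\eta(w,z_i)-\eta(w,z_{i-1})-\eta(w,z_{i+1})\big)\Big].$$

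Indeed, [BL24, Proposition 2.2], based on [BL19, (7.17)], states that (2), with only the last of the factors $\lambda_{i+1}-\lambda_i$ kept, equals
$$(-1)^{m-1}\partial_{\beta_m}\mathbb P\big(\mathcal H_1(\gamma_i/p,\tau_i)\ge\beta_i\text{ for }i<m,\ \mathcal H_1(\gamma_m/p,\tau_m)\le\beta_m\big).$$
Their roots are our $-w$, their $B$ is half of ours, and their $h(-w,z)$ is our $\eta(w,z)$. Differentiating in the other $\beta_i$ gives (2). Termwise differentiation is justified after the next lemma.

The lemma removes the upper bound on $p$, because its constant does not depend on how densely the roots are spaced.

**Lemma 5.** Fix $\varepsilon>0$. Let $\rho\ge\varepsilon$, $n_i\ge0$ and $|z_i|=e^{-a_i}$, where $a_i\ge\rho^2/2$ and $a_i-a_{i+1}\ge\varepsilon$. For rapidly decaying functions $M_i$ of the state at level $i$,
$$\frac1{(\mathbf n!)^2}\Big|\sum_{\rm states}R\prod_iM_i\Big|\le\prod_iC_\varepsilon^{\,n_i}\sup_{\rm states}\Big(|M_i|\prod_{S_i}\frac{|w|}\rho\Big).$$

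*Proof.* In each determinant, multiply the row or column of a root $w$ by $\sqrt\rho/w$. Each root occurs in two determinants, so $R$ equals $\prod(w/\rho)$ times the product of the new determinants. Up to sign, their entries are
$$J(w,\hat w)=\frac{\rho}{w\hat w(w+\hat w)}\quad\text{within a level},\qquad Q(w,w')=\Big(\frac\rho w+\frac\rho{w'}\Big)\frac1{w^2-w'^2}\quad\text{between levels}.$$
On $\mathbb S$ we have $|w+\hat w|^2\ge2|w\hat w|$. Hence $\sum|J|^2\le(\rho\sum_{\mathsf R_z}|w|^{-3})^2\le C_\varepsilon$.

The matrix $2/(w^2-w'^2)$ is the convolution kernel $1/(\alpha+2\pi\mathrm i(k-k'))$ on $\mathbb Z$, with $\operatorname{Re}\alpha\ge\varepsilon$. Its symbol is $e^{-\alpha x}/(1-e^{-\alpha})$, $0<x<1$. Since $|w|,|w'|\ge\rho$, the operator $Q$ has norm at most $C_\varepsilon$ on square-summable sequences.

Regard the $i$th determinant as the kernel of an operator from $l^2(\mathsf R_{z_{i+1}}^{2n_{i+1}})$ to $l^2(\mathsf R_{z_i}^{2n_i})$. Up to sign and reordering of variables, each term in its permutation expansion is a tensor product of operators $Q$, vectors $J$ and covectors $J$. Its norm is therefore at most
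$$(n_i+n_{i+1})!\,C^{n_i+n_{i+1}}\le n_i!\,n_{i+1}!\,(2C)^{n_i+n_{i+1}}.$$
The sum over states is the composition of these operators with the multiplication operators $M_i\prod(w/\rho)$, extended by zero to tuples with repeated entries. Multiplying the norms proves the lemma. ∎

To apply the lemma to (2), fix the $z_i$ and expand $\prod(\lambda_{i+1}-\lambda_i)$ into monomials. These have total degree $m$ and degree at most two in each $\lambda_i$, and $|\lambda_i|\le C^{n_i}\rho\prod_{S_i}(|w|/\rho)$. The exponential decays like $e^{-c|w|^3}$ in each root. For fixed parameters, the $\mathbf n$th term is thus at most $C\prod C^{n_i}e^{-cn_i^{5/2}}$, locally uniformly in complex $\beta$. This justifies the differentiation.

From now on
$$\beta_i=t_iTv+\chi h_i,\qquad q(h)=\chi^mf(\beta),\qquad v_i=\Delta\beta_i/\Delta\tau_i=v+O(\chi/T),$$
with $\chi=\sigma(v)\sqrt T$ for Theorem 1 and $\chi=\sqrt{N/v}$ for Theorem 2. We work along arbitrary sequences of parameters with $h$ bounded, which gives the stated uniformity. Passing to subsequences, we may assume that $v$ converges in $[-1,\infty]$.

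## 3. The exponent

We use the representation
$$L_\alpha(e^{-\mu})=\frac1{\sqrt{2\pi}\,\Gamma(\alpha)}\int_0^\infty\frac{t^{\alpha-1}\,dt}{e^{t+\mu}-1}.\tag{3}$$
Replacing $e^{t+\mu}-1$ by $t+\mu$ gives $1/w$ when $\alpha=1/2$. When $\alpha=3/2$, it gives $-\operatorname{Im}w$ for the integral of the imaginary part.

In particular, $Z(\mu)=1/w-L(e^{-\mu})$ extends holomorphically to the strip $|\operatorname{Im}\mu|<2\pi$. The functions $\lambda=L_{3/2}(z)+2w$ and $\Lambda=-L_{5/2}(z)+\frac23w^3$ satisfy
$$\dot\lambda:=\frac{d\lambda}{dw}=1+wZ(\mu),\qquad\frac{d\Lambda}{dw}=w\lambda.\tag{4}$$
They therefore extend to the star-shaped domain $\{w:|\operatorname{Im}\mu|<2\pi\}$. For $\operatorname{Re}w<0$, (4) reads $\dot\lambda=-wL(z)$, so there $\lambda=L_{3/2}(z)$ and $\Lambda=-L_{5/2}(z)$. Thus real $w$ parametrizes both branches of (1).

**Lemma 6.** The function $\Lambda(\lambda)$ is analytic on $[0,\infty)$, with $\Lambda''>0$ and $\Lambda'(0)=-1$. The branches meet at $v=0$, and
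$$\sigma(-1)^2=\sqrt\pi/2,\qquad\sigma(0)^2=\zeta(3/2)/\sqrt{2\pi}.$$
For $v>0$, the parameter $s$ of $\lambda_v$ satisfies $s^2\le v$. As $v\to\infty$,
$$s^2=v+O(v^{3/2}e^{-v/2}),\qquad\sigma^2\sim\sqrt v,\qquad I(v)=\tfrac43v^{3/2}+(1+o(1))\frac{ve^{-v/2}}{\sqrt{2\pi}}.\tag{5}$$

*Proof.* Subscripts $\mu$ denote derivatives. On either branch,
$$\Lambda'=\lambda/\lambda_\mu,\qquad\Lambda''=(\lambda_\mu^2-\lambda\lambda_{\mu\mu})/\lambda_\mu^3.$$
For $x>0$ we have $(e^x-1)^{-1}\le x^{-1}$ and $-\partial_x(e^x-1)^{-1}\le x^{-2}$. By (3), for $w>0$ this gives $1/w\le\lambda_\mu\le2/w$ and $\lambda_{\mu\mu}\le-w^{-3}$. Hence $\Lambda''>0$ and $v\ge s^2$ on the second branch.

On the first branch, $\Lambda'=-L_{3/2}/L$ and $\Lambda''=(L_{3/2}L_{-1/2}-L^2)/L^3$. The latter is positive by Cauchy–Schwarz and tends to $\sqrt\pi/2$ as $z\to0$. At $w=0$, (4) gives $\dot\lambda=1$, $\Lambda'=0$ and $\Lambda''=\lambda$.

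Analyticity follows because $\dot\lambda>0$ on $\mathbb R$ and $d\lambda/dz\ne0$ at $z=0$. Finally, (5) follows from $L_\alpha(z)=z/\sqrt{2\pi}+O(z^2)$. ∎

For any state write
$$\Lambda_i-v\lambda_i=V_v(z_i)+\sum_{S_i}g_v(w),\qquad V_v=-L_{5/2}-vL_{3/2},\qquad g_v(w)=\frac{w^3}3-vw.$$
Put $\theta(y)=\min(y^2,|y|^{3/2})$. Let $w\in\mathbb S$, $\operatorname{Re}\mu=\rho^2/2$ and $x=\operatorname{Re}w$. Then
$$2x^2=\rho^2+\sqrt{\rho^4+4(\operatorname{Im}\mu)^2},\qquad\operatorname{Re}g_v(w)=-\tfrac23x^3+(\rho^2-v)x.\tag{6}$$
So for $v\ge0$, the quantity $D(w)=g_v(\rho)-\operatorname{Re}g_v(w)$ increases with $|\operatorname{Im}\mu|$, and
$$D(w)\ge\tfrac13(x^3-\rho^3)\ge c\rho^3\theta(\operatorname{Im}\mu/\rho^2).\tag{7}$$

**Lemma 7.** Let $v>0$ and $|z_i|=e^{-s^2/2}$. With an absolute constant $c>0$, every state satisfies
$$\operatorname{Re}(\Lambda_i-v\lambda_i)+I(v)\le-\tfrac43(n_i-1)s^3-cs^3\sum_{S_i}\theta(\operatorname{Im}\mu/s^2).$$

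*Proof.* For $x>0$ and $0\le y\le\pi$,
$$-\operatorname{Im}\frac1{e^{x+\mathrm iy}-1}=\frac{\sin y}{4\sinh^2(x/2)+4\sin^2(y/2)}\le\frac y{x^2+y^2},$$
because $\sin y\le y$ and $y\sin y\le4\sin^2(y/2)$. By (3), for $\mu=s^2/2+\mathrm iy$ we get $\operatorname{Im}(L_{3/2}+w)\ge0$ and $\operatorname{Im}(L-1/w)\ge0$. Hence
$$\partial_y\operatorname{Re}(V_v+g_v)=-\operatorname{Im}\big[L_{3/2}+w+v(L-1/w)\big]\le0.$$
Let $w_0\in\mathsf R_{z_i}$ minimize $|\operatorname{Im}\mu|$. Using conjugation for negative $y$, we obtain
$$\operatorname{Re}V_v(z_i)-V_v(|z_i|)\le D(w_0)\le\tfrac12\sum_{S_i}D(w).$$
Now use (7), the identity $-I(v)=V_v(|z_i|)+2g_v(s)$, and $g_v(s)\le-\frac23s^3$. ∎

## 4. The case $v\to\infty$

In both theorems we then have $N\to\infty$, $\chi\sim\sqrt{N/v}$ and $v_i=v(1+o(1))$.

### 4.1 Reduction to $\mathbf n=\mathbf 1$

Apply Lemma 5 with $\rho=\sqrt v$ and $a_i=v/2+m-i$. The factors from $\mathcal T$ and $\mathcal E$ are bounded by $\prod C^{n_i}$, and $TV_{v_i}(z_i)=o(N)$. By (6), each root satisfies, uniformly,
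$$(|w|/\rho)^3\,|e^{\Delta\tau_ig_{v_i}(w)}|\le Ce^{-(2/3-o(1))N\Delta t_i}.$$
So for some $\delta>0$, the terms with $\mathbf n\ne\mathbf 1$ contribute to $q$ at most
$$C(\chi\rho)^m\sum_{\mathbf n\ne\mathbf 1}\prod_iC^{n_i}e^{-(4/3-o(1))n_iN\Delta t_i}\le e^{-(4/3+\delta)N}.\tag{8}$$
Here $\chi\rho\sim\sqrt N$, so no factor depending on $p$ remains.

For $\mathbf n=\mathbf 1$, Cauchy's product formula gives
$$\mathcal A:=\mathcal TR\prod_i(\lambda_{i+1}-\lambda_i)=\lambda_m\prod_{i\le m}\frac1{(w_i+\hat w_i)^2w_i\hat w_i}\prod_{i<m}(w_i+\hat w_{i+1})(\hat w_i+w_{i+1})\Psi_i,\tag{9}$$
where
$$\Psi_i=u_i+\hat u_i+u_i\hat u_i\,\frac{L_{3/2}(z_i)-L_{3/2}(z_{i+1})}{1-z_i/z_{i+1}},\qquad u_i=\frac{1-z_i/z_{i+1}}{w_i-w_{i+1}}=\frac{w_i+w_{i+1}}2\,\psi(\mu_i-\mu_{i+1}),$$
and $\hat u_i$ is defined in the same way from the hatted roots. There is no pole at $z_i=z_{i+1}$, so in this term we may take all radii equal. Then $|\psi|\le1$, and the fraction in $\Psi_i$ is $O(|z_i|)$.

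Write $\operatorname{Im}\mu_i=r\xi_i$ and $\operatorname{Im}\hat\mu_i=r\hat\xi_i$. The integral over $z_i$ and the sum over its roots combine into
$$\int_{\mathbb R}\frac{r\,d\xi_i}{2\pi}\sum_{\hat\xi_i\in\xi_i+(2\pi/r)\mathbb Z}.\tag{10}$$

### 4.2 Proof of Theorem 1 when $v\to\infty$

Here $r\to0$. Take $|z_i|=e^{-s^2/2}$. Since $N\theta(\xi/\sqrt N)\ge\theta(\xi)$, Lemma 7 gives
$$T\operatorname{Re}(\Lambda_i-v\lambda_i+I(v))\le-c\theta(\xi_i)-c\theta(\hat\xi_i).$$
Also $\chi r/s\to1$, so $\chi|\lambda_i-\lambda_v|\le C(|\xi_i|+|\hat\xi_i|)$. By (9), the amplitude $4s^2(s/2)^m\mathcal E\mathcal A$ is bounded by a fixed polynomial in the $|\xi_i|,|\hat\xi_i|$.

After removing the factor $e^{-TI(v)-\lambda_v\chi h_m}$, the integrand with this amplitude is therefore dominated by $C\prod e^{-|\xi_i|-|\hat\xi_i|}$. The terms of (10) with some $\hat\xi_i\ne\xi_i$ have $|\hat\xi_i-\xi_i|\ge2\pi/r$, and contribute $o(1)$.

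For fixed $\hat\xi=\xi$, the amplitude tends to 1, $P_i=0$, and Taylor expansion gives
$$T(\Lambda_i-v\lambda_i+I(v))\to-2\xi_i^2,\qquad\chi(\lambda_i-\lambda_v)\to2\mathrm i\xi_i .$$
By dominated convergence, the contribution to $q$ is
$$\frac{1+o(1)}{4v}\,e^{-TI(v)-\lambda_v\chi h_m}\prod_i\int_{\mathbb R}e^{-2\Delta t_i\xi^2-2\mathrm i\Delta h_i\xi}\,\frac{d\xi}\pi .$$
The integrals equal $\phi_{\Delta t_i}(\Delta h_i)$. Since $v\le\sqrt N$, this contribution is $e^{-4N/3+o(N)}$, so (8) is negligible. ∎

## 5. Proof of Theorem 2

Set $\gamma_m=\gamma$, $h_m=0$, $x_i=\ell^{1/4}\gamma_i$ and $X=x_m$. Put $\varpi(Y)=\exp[-\frac43N(1+Y^2/(4N))^{3/2}]$, so that $\varpi_k=\varpi(X+kr)$.

We have $v\ge c\sqrt N$, $X=o(\sqrt N)$ and $|X|\le r/2$. Thus $X^2+\log N=o(\min(N,v))$. Since $\Pi\ge\varpi(X)\ge e^{-4N/3-X^2}$, any error of order $e^{-4N/3-c\min(N,v)}$ is $o(\Pi/\sqrt N)$. This applies to (8).

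**Step 1: removing the polylogarithms.** In the term $\mathbf n=\mathbf 1$, take $|z_i|=e^{-v/2}$. Replace $\mathcal E$ by 1 and every $L_\alpha$ by 0. The numbers $Tv$, $r$ and $\chi$ are bounded by powers of $v$. By (7), $T\operatorname{Re}g_v(w_i)\le-\frac23N-c\theta(\xi_i)$, and likewise for $\hat w_i$. By (9) and (10), the replacement changes $q$ by $O(v^Ce^{-v/2-4N/3})$, which is negligible.

**Step 2: unwrapping the ring.** Put $w=\sqrt v\,\omega$ and $\mu=v\nu$. With $\delta_i=\mu_i-\mu_{i+1}$ and $\hat\delta_i=\hat\mu_i-\hat\mu_{i+1}$,
$$u_i+\hat u_i=2\sqrt v\int_{-1/2}^{1/2}\bar\omega_i\,e^{-|y_i|(\delta_i+\hat\delta_i)-y_i(\delta_i-\hat\delta_i)}\,dy_i.$$
Here $\bar\omega_i$ equals $(\omega_i+\omega_{i+1})/2$ for $y_i>0$ and $(\hat\omega_i+\hat\omega_{i+1})/2$ for $y_i<0$. The integrand is a Schwartz function along the vertical contours, uniformly in $y$. So at each level we may use Poisson summation:
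$$\sum_{j\in\mathbb Z}\Phi(\mu_i+2\pi\mathrm ij)=\sum_{k_i\in\mathbb Z}\int\Phi(\hat\mu_i)e^{k_i(\mu_i-\hat\mu_i)}\frac{d\hat\mu_i}{2\pi\mathrm i}.$$

Set $y_m=0$ and $Y_i=x_i+r(k_1+\dots+k_i-y_i)$. Then $Y=Y_m$ ranges over $X+r\mathbb Z$, and the other $Y_i$ range over $\mathbb R$. Put
$$\kappa=Y/\sqrt N,\qquad b_i=Y_i-t_iY,\qquad d_i=r|y_i|=\operatorname{dist}(b_i+t_iY-x_i,r\mathbb Z).$$
Up to negligible errors,
$$q=2^{m-1}N^{m-1/2}\sum_Y\int_{\mathbb R^{m-1}}db\int A\,e^{\mathcal S}\prod_{i=1}^m\frac{d\nu_i\,d\hat\nu_i}{(2\pi\mathrm i)^2},\tag{11}$$
where
$$A=(\omega_m+\hat\omega_m)\prod_{i\le m}\frac1{(\omega_i+\hat\omega_i)^2\omega_i\hat\omega_i}\prod_{i<m}(\omega_i+\hat\omega_{i+1})(\hat\omega_i+\omega_{i+1})\bar\omega_i,$$
$$\begin{aligned}\mathcal S={}&N\sum_i\Delta t_i\big[g_1(\omega_i)+g_1(\hat\omega_i)+\kappa(\nu_i-\hat\nu_i)\big]\\&+\sqrt N\sum_i\big[\Delta b_i(\nu_i-\hat\nu_i)-\Delta d_i(\nu_i+\hat\nu_i)-\Delta h_i(\omega_i+\hat\omega_i)\big].\end{aligned}$$
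For fixed $Y$ and $b$, the vertical contours can be moved freely in the right half-plane.

**Step 3: saddle points.** Suppose $|\kappa|\le1$. The first bracket in $\mathcal S$ has the critical point
$$\omega_*=\sqrt{1+\kappa^2/4}-\kappa/2,\qquad\hat\omega_*=\sqrt{1+\kappa^2/4}+\kappa/2,$$
with critical value $-\frac43(1+\kappa^2/4)^{3/2}$. Use new variables and contours
$$\nu_i=\nu_*+\xi_i/\sqrt N,\qquad\hat\nu_i=\hat\nu_*+\hat\xi_i/\sqrt N,\qquad\operatorname{Re}\hat\xi_i=-\operatorname{Re}\xi_i=\operatorname{sgn}\Delta b_i.$$
The increments of each of $b,d,h$ sum to zero, so the constant terms in the second line of $\mathcal S$ cancel. The $d$-terms are then purely imaginary. A real shift of size $N^{-1/2}$ from the critical point changes the first line by $O(1)$. Hence (7) gives
$$|Ae^{\mathcal S}|\le C\varpi(Y)\prod_ie^{-2|\Delta b_i|-|\xi_i|-|\hat\xi_i|}.\tag{12}$$

For $|\kappa|>1$, use the contours belonging to $\operatorname{sgn}\kappa$. There $\nu_*-\hat\nu_*=-\frac{\sqrt5}2\operatorname{sgn}\kappa$. So (12) holds with $\varpi(Y)$ replaced by $\varpi(\sqrt N)e^{-N(|\kappa|-1)}$.

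Choose $\epsilon_N\to0$ with $\epsilon_N^2N\gg X^2+\log N$. We have $\varpi(Y)\le e^{-4N/3-Y^2/2}$, and $r$ is bounded below. The terms with $|\kappa|>\epsilon_N$ therefore contribute $o(\Pi/\sqrt N)$ to (11) and $o(\Pi)$ to $\Pi$.

For $|\kappa|\le\epsilon_N$, uniformly in $b,d$ and locally uniformly in $\xi,\hat\xi$,
$$\frac{Ae^{\mathcal S}}{\varpi(Y)}=\frac{1+o(1)}2\prod_ie^{\Delta t_i(\xi_i^2+\hat\xi_i^2)-(\Delta h_i+\Delta d_i)(\xi_i+\hat\xi_i)+\Delta b_i(\xi_i-\hat\xi_i)}.$$
Against $d\xi_i\,d\hat\xi_i/(2\pi\mathrm i)^2$, the $i$th factor integrates to $\frac12\phi_{\Delta t_i}(\Delta h_i+\Delta d_i)\phi_{\Delta t_i}(\Delta b_i)$. With the domination (12), this gives
$$4\sqrt N\,q(h)=\sum_Y\varpi(Y)\int_{\mathbb R^{m-1}}\prod_{i=1}^m\phi_{\Delta t_i}(\Delta h_i+\Delta d_i)\phi_{\Delta t_i}(\Delta b_i)\,db+o(\Pi).\tag{13}$$
The integral is $1/(2\pi)$ times the density of $(\mathbb B_2(t_i)-d_i)_{i<m}$ with $b_i=\mathbb B_1(t_i)$.

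For $m=1$ we get $q(0)\sim\Pi/(8\pi\sqrt N)$. Dividing by the scale $\ell^{1/4}$ gives the one-point assertion. Dividing (13) by its $m=1$ case gives the conditional assertion. ∎

## 6. Proof of Theorem 1 for bounded $v$

Now $T\to\infty$ and $v\to v_0\in[-1,\infty)$, so also $v_i\to v_0$.

Call a root *principal* if $|\operatorname{Im}\mu|<\pi$. A state is *ground* if it has size one and both its roots are principal, hence equal. Otherwise it is *excited*. In an excited state of size $n$, at most $n$ of the $2n$ roots are principal. We leave the excited levels on circles and move the ground levels through a saddle point.

### 6.1 A gap for excited states

Put $a_*=s(v_0)^2/2$ if $v_0>0$, and $a_*=0$ otherwise. Take $|z_i|=e^{-a_i}$ with $a_i=a_*+(m+1-i)\varepsilon$. We claim that for small fixed $\varepsilon$ there is $\delta>0$ such that every excited state satisfies
$$\operatorname{Re}(\Lambda_i-v'\lambda_i)\le-I(v_0)-\delta\sum_{S_i}(1+|w|)\qquad\text{for }v'\text{ near }v_0.\tag{14}$$

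First let $\varepsilon=0$ and $v'=v_0$. We show that $E:=\operatorname{Re}(\Lambda_i-v_0\lambda_i)+I(v_0)\le-cn_i$. For $v_0>0$ this follows from Lemma 7.

For $-1\le v_0\le0$, the function $V_{v_0}$ is a convex combination of $V_0$ and $V_{-1}$. On $|z|=1$ these are bounded by $\zeta(\frac52)/\sqrt{2\pi}$ and $(\zeta(\frac32)-\zeta(\frac52))/\sqrt{2\pi}$, both less than $0.54$. Also $I(v_0)\le I(0)=\zeta(\frac52)/\sqrt{2\pi}$. By (6), $\operatorname{Re}g_{v_0}(w)\le x-\frac23x^3$ with $x=|\operatorname{Im}\mu|^{1/2}$. This is always less than $0.48$, and less than $-1.93$ when $x^2\ge\pi$. Hence $E\le1.08-1.45n_i\le-0.37n_i$.

In both cases (6) also gives $E\le Cn_i-\sum(1+|w|)$. A convex combination of the two bounds yields (14) for $\varepsilon=0$ and $v'=v_0$. Finally, change $\operatorname{Re}\mu$ and $v'$ slightly, keeping each $\operatorname{Im}\mu$ fixed. This changes the left side of (14) by $o(1)\sum(1+|w|)$, which proves the claim.

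### 6.2 Continuation of the ground levels

Let $\Omega=\{w:|\operatorname{Im}\mu|<\pi\}$ and $\Omega_\pm=\Omega\cap(\pm\mathbb S)$. The map $w\mapsto z$ identifies $\Omega_-$ with $\mathbb D\setminus(-1,0]$. Glue $\mathbb D$ to $\Omega$ by this map. The result is a simply connected Riemann surface $\mathcal R$ on which $z,\lambda,\Lambda$ are holomorphic.

For $w,w'\in\mathbb S$ define
$$\mathsf b(w,z')=e^{B(z,z')+2\eta(w,z')},\qquad\mathsf c(w,w')=(w+w')e^{-\eta(w',z)},\qquad G(w,w')=\frac{2\,\mathsf b(w,z')}{(w+w')\,\mathsf c(w,w')^2}.$$
The function $G$ is symmetric, and $\mathsf b$ makes sense for every $z'\in\mathbb D$.

**Lemma 8.**

(a) $\mathsf c$ extends to an even holomorphic function of $w\in\Omega$. It is $O(1+|w'|)$, locally uniformly in $w$.

(b) $\mathsf b$ extends holomorphically to $\Omega\times\mathbb D$ and has no zeros with $w\notin\Omega_-$. For $w\in\Omega_+$,
$$\mathsf b(-w,z')=(1-z'/z)e^{B(z,z')}.$$

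(c) $G$ extends holomorphically, without zeros, to $|\operatorname{Im}\mu|+|\operatorname{Im}\mu'|<2\pi$. For $w,w'\in\Omega_+$,
$$G(-w,w')=\frac{\psi(\mu'-\mu)}{w+w'}\,\mathsf b(w',z),\qquad G(-w,-w)=we^{B(z,z)}.$$

*Proof.* We use $L(ze^{-t})=1/w[t]-Z(\mu+t)$ and
$$\int_0^M\frac{dt}{w[t]\,w'[t]}=\log\frac{w[M]+w'[M]}{w+w'},$$
with $M$ large depending on the compact set considered.

(a) These identities give
$$\mathsf c=(w[M]+w'[M])\exp\Big[\int_M^\infty\frac{L(ze^{-t})}{w'[t]}dt-\int_0^M\frac{Z(\mu+t)}{w'[t]}dt\Big].$$
This is a holomorphic function of $\mu$ with the stated bound.

(b) Substituting $y=w[t]$ gives
$$\log\mathsf b(w,z')=-\int_w^{+\infty}L\big(z'e^{(w^2-y^2)/2}\big)\,\dot\lambda(y)\,dy.$$
Along the path $w\to0\to+\infty$, this is holomorphic wherever $|z'|e^{\max(\operatorname{Re}\mu,0)}<1$. That covers the points of $\Omega$ outside $\Omega_+\cup\Omega_-$. For small $w>0$, split $\dot\lambda(y)=1+yZ(y^2/2)$ into its even and odd parts, and use $1-yZ(y^2/2)=yL(e^{-y^2/2})$. This gives
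$$\log\mathsf b(-w,z')=-\int_{\mathbb R}L\big(\tfrac{z'}ze^{-y^2/2}\big)dy+\int_w^\infty L\big(\tfrac{z'}ze^{-y^2/2}\big)L(e^{-y^2/2})\,y\,dy.$$
The two terms are $\log(1-z'/z)$ and $B(z,z')$. The resulting formula continues $\mathsf b$ to all of $\Omega_-$.

(c) The same identities give
$$\begin{aligned}\log\frac G2={}&\int_M^\infty\Big[L(ze^{-t})L(z'e^{-t})-\frac{2L(ze^{-t})}{w'[t]}-\frac{2L(z'e^{-t})}{w[t]}\Big]dt-3\log(w[M]+w'[M])\\&+\int_0^MZ(\mu+t)Z(\mu'+t)\,dt+\int_w^{w[M]}Z\big(\mu'-\mu+\tfrac{y^2}2\big)dy+\int_{w'}^{w'[M]}Z\big(\mu-\mu'+\tfrac{y^2}2\big)dy.\end{aligned}$$
Take the last two paths along segments through 0. All arguments of $Z$ then stay in its strip of analyticity, which proves the continuation. The first formula follows by inserting (a) and (b) into the definition of $G$. For the second, apply (b) again and let $w'\to w$. ∎

We now isolate the dependence of (2) on a ground level with root $w$. Cauchy's formula gives
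$$\frac{\mathsf K(w,-\hat W';w,-W')}{\mathsf K(-\hat W';-W')}=-\frac{\mathsf K(W',-w;\hat W',-w)}{\mathsf K(W';\hat W')}=\frac1{2w}\prod_{w'\in S'}\frac{w+w'}{w-w'}.$$
Thus $R$ reduces to the same expression with the ground levels empty, times explicit factors. Combine these with the factors of $\mathcal T\mathcal E$ that involve ground levels. We obtain the following.

- Each ground level contributes $-G(w,w)\,dw/(2\pi\mathrm i)$, integrated from $\mu=a_i-\mathrm i\pi$ to $\mu=a_i+\mathrm i\pi$.
- Two consecutive ground levels $w,w'$ contribute $-\Xi$, which includes their factor $\lambda_{i+1}-\lambda_i$. Writing $\delta\lambda=\lambda_i-\lambda_{i+1}$,
$$\Xi(w,w')=\frac{\psi(\mu-\mu')}{G(w,w')}\,\frac{\delta\lambda}{w-w'}.\tag{15}$$
- An excited neighbour $(z',S')$ of size $n$ contributes $\Theta$ if it follows the ground level, and $-z'\Theta/z$ if it precedes it. Here
$$\Theta=\frac{(1-z/z')^n}{\mathsf b(w,z')}\prod_{w'\in S'}\frac{\mathsf c(w,w')}{w-w'}.\tag{16}$$

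Apart from these, a ground variable appears only in its exponential and in the remaining factors $\lambda_{i+1}-\lambda_i$.

**Lemma 9.** The form $zG(w,w)\,dw$ and the functions $\Xi/z$ and $\Theta/z$ are holomorphic on $\mathcal R$ in each ground variable. They are also holomorphic near the endpoints of integration. On compact subsets, $|\Theta/z|\le C^n$, uniformly in the excited neighbour.

*Proof.* On $\Omega$, the claims for $G$ and $\Xi$ follow from Lemma 8(c). In (16), the only root lying in $\Omega$ is the principal one. It occurs at most $n$ times, so its pole is cancelled by $(1-z/z')^n$. The other roots stay away from any compact subset of $\Omega$. With Lemma 8(a,b), this proves the claim for $\Theta$ near $\Omega\setminus\Omega_-$.

In the chart $\mathbb D$, Lemma 8 gives
$$zG(w,w)\,dw=e^{B(z,z)}dz,\qquad\frac\Theta z=-\frac{(1-z/z')^{n-1}}{z'}\,e^{-B(z,z')}\prod_{w'\in S'}e^{-\eta(w',z)}.\tag{17}$$
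When the first variable, the second variable, or both lie in this chart, $\Xi/z$ equals, respectively,
$$-\frac{\delta\lambda}{z'\,\mathsf b(w',z)},\qquad\frac{\delta\lambda}{z\,\mathsf b(w,z')},\qquad\frac{L_{3/2}(z)-L_{3/2}(z')}{z-z'}\,e^{-B(z,z')}.\tag{18}$$
These expressions are holomorphic where they are needed, and (17) gives the bound on $\Theta/z$.

The endpoints lie in $\mathbb S$. Near them, (16) has no poles because adjacent radii differ. Regularity of $\Xi$ there follows from Lemma 8(c), from (18), or, when both variables are near endpoints, from the definition of $G$. ∎

The function $\lambda/z$ is also holomorphic on $\mathcal R$. At each ground level, multiply $G\,dw$ by $z$, and divide the factor linking it to the next level by $z$. At level $m$, divide $\lambda_m$ by $z_m$ instead. This shows that the integrand is a holomorphic form in each ground variable. Those contours may therefore be deformed in $\mathcal R$ with their endpoints fixed.

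### 6.3 The contour

Let $F=\Lambda-v_0\lambda$ on $\mathcal R$. The point of the curve (1) with $\lambda=\lambda_{v_0}$ is a nondegenerate saddle of $F$, with value $-I(v_0)\le0$. The function $\lambda$ is a local coordinate there. For $v_0=-1$, the saddle is the centre of $\mathbb D$.

**Lemma 10.** The endpoints at level $i$ are joined by a contour in $\mathcal R$ that crosses the saddle vertically upwards in the coordinate $\lambda$, and on which $\operatorname{Re}F<-I(v_0)$ except at the saddle.

*Proof.* The inequality holds at the endpoints. To see this, apply (14) to the state with $\mu=a_i+\mathrm i\pi$ and $\hat\mu=a_i-\mathrm i\pi$.

For $v_0>0$, use Lemma 7 and the segment $\operatorname{Re}\mu=a_*$, modified slightly near the saddle and near its ends.

Now let $-1\le v_0\le0$. By symmetry it suffices to construct the upper half of the contour. Let $U=\Omega\cap\{\operatorname{Im}w>0\}$. Its boundary consists of the real axis, a left curve $\operatorname{Im}\mu=-\pi$, and a right curve $\operatorname{Im}\mu=\pi$. Put $f_\alpha(x)=-L_\alpha(-e^{-x})$, so that $f_\alpha'=-f_{\alpha-1}$. By (3), $0\le-f_\alpha'\le f_\alpha$ for $\alpha>0$. We examine $\operatorname{Re}F$ on the boundary.

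- On the real axis, $F\ge-I(v_0)$ by convexity of $\Lambda$.
- On the left curve, $F=f_{5/2}+|v_0|f_{5/2}'\ge0$.
- At infinity in $\overline U$, $\liminf\operatorname{Re}F\ge0$. Indeed, $F\to0$ at the left end and $\operatorname{Re}F\to+\infty$ at the right end. At the top end, $\operatorname{Re}F\to+\infty$ by the classical asymptotics $\mathrm{Li}_\alpha(z)\sim-(\log|z|)^\alpha/\Gamma(\alpha+1)$ as $|z|\to\infty$.
- On the right curve $\mu=x+\mathrm i\pi$, the function $\operatorname{Re}F$ is convex in $x$. Its second derivative is
$$f_{1/2}+|v_0|f_{1/2}'+2\operatorname{Re}\big(w^{-1}-|v_0|w^{-3}\big).$$
This is positive, since $|w|^2\ge2\pi$ and $\cos3\varphi\le\cos\varphi$ on $[0,\pi/2]$.

Let $U'$ be the component of $U\cap\{\operatorname{Re}F<-I(v_0)\}$ that the vertical descent direction enters from the saddle. The harmonic function $\operatorname{Re}F$ attains its minimum over $\overline{U'}$ at a boundary point, with value less than $-I(v_0)$. This point cannot lie in $U$, so it lies on the right curve. By convexity, the arc of that curve between this point and the endpoint also satisfies $\operatorname{Re}F<-I(v_0)$. Follow a path in $U'$, and then run alongside this arc to the endpoint. ∎

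### 6.4 Conclusion

Split (2) according to which levels are ground, and move those levels to the contours of Lemma 10.

Suppose some level is excited. Fix all integration variables and apply Lemma 5 with the ground levels empty. By Lemma 9, the factors linking ground and excited levels cost at most $C^{n_i}$. By (14), each excited level, summed over its size, contributes at most $e^{-\Delta\tau_i(I(v_0)+\delta)}$ for large $T$. Each ground level contributes at most $e^{-\Delta\tau_i(I(v_0)-o(1))}$. These terms therefore total $O(e^{-T(I(v_0)+c)})$.

The remaining term is
$$\int\lambda_m\prod_{i<m}\Xi(w_i,w_{i+1})\prod_{i=1}^me^{T\Delta t_i(\Lambda_i-v\lambda_i)-\chi\Delta h_i\lambda_i}\,G(w_i,w_i)\frac{dw_i}{2\pi\mathrm i}.\tag{19}$$
It does not depend on the $\gamma_i$. In the coordinates $\lambda_i$, its amplitude at $\lambda_1=\dots=\lambda_m=\lambda_v$ is, by (15), (17) and (18),
$$\mathsf a(v)=\frac{\lambda\,G(w,w)}{\dot\lambda}=\begin{cases}\dfrac v{4s^4}\,e^{B(z,z)+4\eta(s,z)},&v>0,\\[2mm]|v|\,e^{B(z,z)},&-1\le v<0.\end{cases}\tag{20}$$
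Here $z,s$ are the parameters of $\lambda_v$ in (1). At $v=0$ the value is $\zeta(\frac32)G(0,0)/\sqrt{2\pi}>0$. Thus $\mathsf a$ has the properties stated in Theorem 1.

Shift the vertical piece of each contour by $\lambda_v-\lambda_{v_0}=o(1)$, joining it to the rest by short horizontal segments. Since $\chi=O(\sqrt T)$, the part of (19) where some variable lies outside its vertical piece is $O(e^{-T(I(v_0)+c)})$.

On the vertical pieces put $\lambda_i=\lambda_v+\mathrm i\xi_i/\chi$. The exponent becomes
$$-TI(v)-\lambda_v\chi h_m-\sum_i\big(\tfrac12\Delta t_i\xi_i^2+\mathrm i\Delta h_i\xi_i\big)+O\Big(T^{-1/2}\sum_i|\xi_i|^3\Big).$$
If the pieces are chosen short enough, the integrand has a Gaussian majorant. Dominated convergence gives Theorem 1. ∎

## 7. Proofs of the corollaries

Locally uniform convergence of densities to a probability density implies convergence in total variation. By [LW, Lemma 3.6], convergence at distinct times implies f.d.d. convergence whenever the limiting joint distribution functions are continuous in times and levels. All our limits have this property.

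**Corollary 3.** Divide the formula of Theorem 1 at $h_m=0$ by its $m=1$ case. The result is the Brownian bridge density. With Lemma 6, this gives the last three rows of (a).

In Theorem 2, convexity gives
$$\varpi_k/\varpi_0\le\exp\Big[-\tfrac12\sqrt\ell\,\big((\gamma+kp)^2-\gamma^2\big)\Big].$$
So $\mathbb P(K=0)\to1$ if $p(p-2|\gamma|)\sqrt\ell\to\infty$. This proves the first row and the first part of (b).

If $\gamma=0$ and $r$ converges, then $\varpi_k/\varpi_0\to e^{-k^2r^2/2}$. With these weights, $\mathbb B_1(t)+tKr$ modulo $r$ is the Brownian bridge on the circle, which gives the second row. In the second part of (b), $\varpi_{-1}/\varpi_0\to e^{-a}$, and the remaining weights are negligible.

For (c), Theorem 1 and (5) show that the ratio of the true density to the stated expression is
$$(1+o(1))\exp\Big[-(1+o(1))\frac{\ell^{3/2}e^{-v/2}}{\sqrt{2\pi v}}\Big].$$
This tends to 1 exactly when $v+\log v-3\log\ell\to\infty$, which is equivalent to the stated condition. ∎

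**Corollary 4.** Take $\ell=-1/p$ in Theorem 1. Then $\lambda_v=I(v)=0$, $\mathsf a(v)=1$ and $\sigma^2=\sqrt\pi/2$. So the joint densities converge to those of Brownian motion, uniformly in the positions. Other final times follow by scaling.

For general data, [ACS] realizes the periodic KPZ fixed point as $\max_x\{\mathfrak h_p(x)+\mathcal L_p(x,0;\gamma,t)\}$, where $\mathcal L_p$ is the periodic directed landscape. Let $x_p$ maximize $\mathfrak h_p$. The field then dominates $\max\mathfrak h_p+\mathcal L_p(x_p,0;\gamma,t)$, which is a shifted narrow wedge solution and so has the Brownian limit.

By the one-point result in [BLL, §1.2], both normalized fields have the same Gaussian limit at each point. If two ordered sequences of random variables have the same limit law, their difference tends to zero in probability; to see this, compare the expectations of their arctangents. The two fields therefore have the same f.d.d. limit. ∎
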